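\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ind}{ind}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\cB{\mathscr{B}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\cS{\mathscr{S}}
\newcommand\cU{\mathscr{U}}
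\newcommand\cV{\mathscr{V}}
\newcommand\cX{\mathscr{X}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bt{\mathbf{t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}

\title{Diagonal hypersurfaces with enough rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound of the order predicted by Manin's conjecture for diagonal hypersurfaces of degree $d$ in an even number of variables, at least $6d-2$. It holds in any given non-empty open subset, over every sufficiently large number field.
\end{abstract}

\maketitle
\tableofcontents
\thispagestyle{empty}

\section{Introduction}

Our subject is the lower bound in Manin's conjecture. Let $X$ be a smooth Fano variety over a number field $k$. Given a finite extension $K$ of $k$, an anticanonical height $H$ on $X_K$ and an open subset $U\subset X$, put
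$$
N_K(U,B)=\#\{x\in U(K): H(x)\leq B\}.
$$
The conjecture of Franke, Manin and Tschinkel \cite{FMT89} leads one to expect that, once $K$ is large enough, this function grows at least linearly in $B$, however small the non-empty set $U$ may be. We work with the following form of this expectation. It does not depend on the choice of $H$, since two anticanonical heights have bounded ratio.

\begin{definition}\label{def:linear}
We say that $X$ \emph{satisfies Manin's lower bound} if for every non-empty open subset $U\subset X$ there is a finite extension $k'$ of $k$ such that
\begin{equation}\label{eq:linear}
\liminf_{B\to\infty}\frac{N_K(U,B)}{B}>0
\end{equation}
for every finite extension $K$ of $k'$.
\end{definition}

Manin \cite[Thm.~0.4]{Man93} established this for Fano threefolds, and it is open in higher dimension. It is immediate when $X$ is covered by rational curves of anticanonical degree $2$, as a single such curve supplies the required points. A smooth hypersurface of degree $d$ in $\PP^n$ contains no such curve when $n>d+1$. Here the general tool is the circle method. For arbitrary smooth hypersurfaces it applies when $n\geq (d-1)2^d$, by work of Birch \cite{Bir62} and Skinner \cite{Ski97}; see \cite{DW26} for a recent improvement over $\QQ$.

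Far fewer variables are needed for the diagonal hypersurfaces
\begin{equation}\label{eq:diag}
X:\quad a_0x_0^d+\dots+a_nx_n^d=0\quad\subset\PP^n,\qquad a_0,\dots,a_n\in k^*.
\end{equation}
The reach of the circle method for such equations is usually measured by its bounds for $G(d)$ in Waring's problem. Br\"udern and Wooley \cite{BW23} proved that $G(d)\leq\lceil d(\log d+4.20032)\rceil$. Very recently Chow and Dietmann \cite{CD26} obtained a linear bound. Davidson \cite{Dav26a} has since shown that
\begin{equation}\label{eq:G}
\limsup_{d\to\infty}\frac{G(d)}{d}\leq 6.2163,
\end{equation}
and linear bounds over number fields are the subject of \cite{Dav26b}.

Our main result is proved without the circle method.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and let $n\geq 6d-3$ be odd. Then the hypersurface \eqref{eq:diag} satisfies Manin's lower bound. The field $k'$ may be obtained from $k$ by adjoining $d$-th roots of the $a_i$, together with a root of unity which depends on $U$.
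\end{theorem}

These hypersurfaces have Picard number one, so $B$ is exactly the conjectured order of magnitude. For large $d$ the theorem uses fewer variables than \eqref{eq:G}, which is the best bound known to us over $\QQ$, and the number of variables does not depend on $K$. For even $n$ we obtain a slightly smaller exponent.

\begin{corollary}\label{cor:even}
Let $d\geq 3$ and let $n\geq 6d-2$ be even. For every non-empty open subset $U$ of \eqref{eq:diag} there is a finite extension $k'$ of $k$ such that
$$
\liminf_{B\to\infty}\frac{N_K(U,B)}{B^{1-1/(n+1-d)}}>0
$$
for every finite extension $K$ of $k'$.
\end{corollary}

Theorem \ref{thm:main} falls short of what is expected in two respects. The hypersurface \eqref{eq:diag} is Fano as soon as $n\geq d$, and we do not cover this whole range. Moreover $k'$ depends on $U$, in a way that the proof does not make effective. The circle method, where it applies, works over a fixed field, and for small $d$ it also needs fewer variables than we do.

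We start from the classical observation that the equation
\begin{equation}\label{eq:Fermat}
x_1^d+\dots+x_s^d=y_1^d+\dots+y_s^d
\end{equation}
has $\gg T^{2s-d}$ solutions in integers of size at most $T$, by Cauchy's inequality (see Hooley \cite{Hoo86} for refinements). This is the right order of magnitude, but it says nothing about where the solutions lie. Almost all of them might satisfy $\sum x_i=\sum y_i$, say, or $\sum x_i^{2d}=\sum y_i^{2d}$. We show that no fixed subvariety can absorb them over all large fields.

In Section \ref{s:proof} we deduce the results above from a statement about the level sets of $x_1^d+\dots+x_s^d$, whose proof occupies the rest of the paper. Section~\ref{s:sums} contains the one analytic estimate that we need. In Section \ref{s:tangent} we attach tangent spaces to the level sets, and in Section \ref{s:conormal} we study the linear forms which vanish on them.

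\section{Proof of the main results}\label{s:proof}

We fix $d\geq 3$ and write $\ell=2d$. All number fields are subfields of $\Qbar$. We denote by $\mu_r$ the group of $r$-th roots of unity and by $\mu$ the group of all roots of unity. Implied constants may depend on $d$, on $s$ and on the number field under consideration.

\subsection{A set of algebraic integers}
Let $K$ be a number field of degree $f$ with ring of integers $\fo_K$. We use the following standard fact (see \cite[Ch.~V, \S1]{Lan94}). Let $\fa$ be a non-zero fractional ideal, and let $r_\iota>0$ be given for each embedding $\iota:K\to\mathbb{C}$, with $r_\iota=r_{\bar\iota}$. Put $R=(\Norm\fa)^{-1}\prod_\iota r_\iota$. Then
\begin{equation}\label{eq:lattice}
\#\{x\in\fa\setminus\{0\}: |\iota(x)|\leq r_\iota\text{ for all }\iota\}\ll R,
\end{equation}
and the left hand side is $\gg R$ if $R$ is large enough. In particular the box
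$$
\cB(T)=\{x\in\fo_K: |\iota(x)|\leq T^{1/f}\text{ for all }\iota\}
$$
meets each coset of an integral ideal $\fa$ in $O(1+T/\Norm\fa)$ points.

Let $\eta>0$ be a small constant depending only on $d$. We assume that $\eta<\ell^{-3}$, and impose one further condition in Section \ref{s:sums}. Put $M=T^{1/\ell}$. For $1\leq j\leq \ell-1$ let $\cP_j$ be the set of prime ideals $\fp$ with
$$
MT^{(j-1)\eta}<\Norm\fp\leq MT^{j\eta},
$$
and let $\cP$ be the union of these sets. We define $\cX=\cX_K(T)$ to be the set of non-zero $x\in\cB(T)$ which are divisible by a prime from each $\cP_j$. Such an $x$ has norm at most $M^\ell$ in absolute value. It is therefore divisible by exactly one prime from each $\cP_j$, and to the first power only. By \eqref{eq:lattice} and the prime ideal theorem,
\begin{equation}\label{eq:size}
\#\cX\asymp T\prod_{j=1}^{\ell-1}\sum_{\fp\in\cP_j}\frac{1}{\Norm\fp}\asymp T
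\end{equation}
for large $T$. The set $\cX$ is stable under multiplication by roots of unity in $K$.

\subsection{Level sets}
For $\bx\in\cX^s$ write $\bx^d=(x_1^d,\dots,x_s^d)$, and let $\cL(\bx)$ be the set of $\by\in\cX^s$ which satisfy \eqref{eq:Fermat}. We shall deduce Theorem \ref{thm:main} from the next statement.

\begin{theorem}\label{thm:level}
Let $s\geq 3d-1$. Let $P\in\Qbar[u_1,\dots,u_s,v_1,\dots,v_s]$ be a polynomial which does not vanish identically on the hyperplane $\sum u_i=\sum v_i$. Then there exist $\delta>0$ and $r\in\NN$ with the following property. If $K$ is a number field containing $\mu_r$, and $T$ is large enough in terms of $K$, then at least $\delta(\#\cX)^s$ vectors $\bx\in\cX^s$ satisfy
\begin{equation}\label{eq:good}
\#\{\by\in\cL(\bx): P(\bx^d,\by^d)\neq 0\}\geq\delta\,\#\cL(\bx).
\end{equation}
\end{theorem}

The plan of the proof is as follows. If the theorem fails, then the tangent vectors $\bt$ to a typical level set, in the coordinates $u_i=x_i^d$, obey a polynomial constraint. By moving the variables one at a time we reduce this to a linear relation $\sum\gamma(u_i)t_i=0$, with $\gamma$ an algebraic function. Rescaling some of the variables by a root of unity shows that $\gamma$ is a Laurent polynomial. This disposes of relations like $\sum x_i=\sum y_i$. The remaining relations, like $\sum x_i^{2d}=\sum y_i^{2d}$, are excluded because the sums involved take too many values.

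\subsection{Deduction of Theorem \ref{thm:main} and Corollary \ref{cor:even}}
Write $n+1=2s$, so that $s\geq 3d-1$. After adjoining $\mu_{2d}$ and $d$-th roots of the $a_i$, we may assume that $X$ is given by \eqref{eq:Fermat}. The map $(\bx:\by)\mapsto(\bx^d:\by^d)$ is a finite morphism from $X$ onto the hyperplane $\sum u_i=\sum v_i$. Hence there is a homogeneous polynomial $P$ as in Theorem \ref{thm:level} such that $P(\bx^d,\by^d)$ vanishes on $X\setminus U$. Take $\delta$ and $r$ from that theorem, and let $K$ be a finite extension of the ground field which contains $\mu_r$.

Let $H_K$ be the usual height on projective space relative to $K$. Then $H_K^{2s-d}$ is an anticanonical height on $X_K$. A point with coordinates in $\cB(T)$ has height at most $T$. Conversely, \eqref{eq:lattice} shows that a point of height $h$ has $O(T/h)$ representatives with coordinates in $\cB(T)$.

Let $0<\varepsilon<1$. The sum $x_1^d+\dots+x_s^d$ takes $O(T^d)$ values on $\cX^s$. Hence only $O(\varepsilon T^s)$ vectors $\bx\in\cX^s$ have $\#\cL(\bx)<\varepsilon T^{s-d}$. There are $O(h^s)$ points of height at most $h$ in $\PP^{s-1}(K)$, by Schanuel's theorem \cite{Sch79}. A dyadic summation therefore shows that only $O(\varepsilon^{s-1}T^s)$ vectors $\bx\in\cX^s$ have $H_K(\bx)<\varepsilon T$.

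Fix a sufficiently small $\varepsilon$. By \eqref{eq:size} and Theorem \ref{thm:level}, for all large $T$ there remain $\gg T^s$ vectors $\bx$ which satisfy \eqref{eq:good} and belong to neither exceptional class. They give $\gg T^{2s-d}$ pairs $(\bx,\by)$, each representing a point of $U(K)$ with height between $\varepsilon T$ and $T$. Each point arises $O(1/\varepsilon)$ times. This proves \eqref{eq:linear}, and so Theorem~\ref{thm:main}.

Now let $n\geq 6d-2$ be even. For all but finitely many $b\in k$, the section of $X$ by the hyperplane $x_n=bx_{n-1}$ meets $U$ and is a smooth diagonal hypersurface in $\PP^{n-1}$. We apply Theorem \ref{thm:main} to one such section. Over all sufficiently large $K$ it yields $\gg T^{n-d}$ points of $U(K)$ with $H_K\leq T$. Corollary \ref{cor:even} follows on taking $B=T^{n+1-d}$. \qed

\section{Sums of other powers}\label{s:sums}

A sum of $d$-th powers of elements of $\cX$ takes $O(T^d)$ values. We now show that certain related expressions take many more. The argument is a version of the $p$-adic iteration used in Waring's problem by Karatsuba \cite{Kar85} and Vaughan \cite{Vau89}, arranged so as to be uniform in the coefficients.

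\begin{lemma}\label{lem:values}
Let $\Lambda\subset\ZZ\setminus\{0,1\}$ be finite and let $\delta>0$. Let $G(x_1,\dots,x_\ell)$ be either the product $x_1\cdots x_\ell$, or a sum $\psi(x_1)+\dots+\psi(x_\ell)$, where
$$
\psi(x)=\sum_{\alpha\in\Lambda}b_\alpha x^{\alpha d}
$$
and the $b_\alpha\in\Qbar$ are not all zero. Suppose that $\cS\subset\cX^\ell$ satisfies $\#\cS\geq\delta(\#\cX)^\ell$. Then
$$
\#G(\cS)\gg T^{d+1/4}
$$
for $T\geq T_0$. Both $T_0$ and the implied constant depend only on $K,d,\Lambda$ and $\delta$.
\end{lemma}

\begin{proof}
We first reduce to small coefficients when $G$ is a sum. Consider the equations $G(\bx)=G(\by)$, for all pairs $\bx,\by\in\cS$ which satisfy them. They form a linear system in the $b_\alpha$ with a non-zero solution, and its coefficients are elements of $K$ of height $T^{O(1)}$. By Cramer's rule it has a non-zero solution in $\fo_K$, all of whose conjugates are bounded by $T^{O(1)}$. Passing to this solution does not increase $\#G(\cS)$, so we may assume that the $b_\alpha$ are of this kind. There are now three cases:
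\begin{enumerate}[label=(\alph*)]
\item $G$ is the product;
\item $\psi$ has a non-zero term with negative exponent;
\item $\psi$ is a polynomial, and hence is divisible by $x^\ell$.
\end{enumerate}

Let $x\in\cX$ and $\fp\in\cP$. In case (b), call $\fp$ \emph{bad} for $x$ if it divides one of the non-zero $b_\alpha$. In case (c), call $\fp$ bad for $x$ if $\fp\mid\psi'(x)$ and $\fp\nmid x$. In case (a) no prime is bad. Apart from the $O(1)$ roots of $\psi'$ in case (c), every $x$ has $O(1)$ bad primes. Remove from $\cS$ the vectors which have such a root as a coordinate, and those in which a prime that is bad for some $x_i$ divides some $x_j$. This removes $O(T^\ell/M)$ vectors.

Choose a random subset $\cQ\subset\cP$, by including each prime independently with probability $1/2$. Let $\cX'$ be the set of $x\in\cX$ such that $\cQ$ contains every prime of $\cP$ dividing $x$, and no prime that is bad for $x$. Each remaining vector of $\cS$ lies in $(\cX')^\ell$ with probability $\gg1$. We may therefore fix $\cQ$ so that $\cS\cap(\cX')^\ell$ has $\gg T^\ell$ elements. By construction, a prime of $\cP$ which divides an element of $\cX'$ is bad for no element of $\cX'$.

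Let $J$ be the number of solutions of $G(\bx)=G(\by)$ with all $2\ell$ variables in $\cX'$. Cauchy's inequality gives $\#G(\cS)\gg T^{2\ell}/J$, so it is enough to prove that
\begin{equation}\label{eq:J}
J\ll T^{3d-1/4}.
\end{equation}
Below, the constant in an exponent $O(\eta)$ depends only on $d$.

In cases (a) and (b), no prime $\fp\in\cP$ can divide exactly one of the $2\ell$ variables. This is clear in case (a). In case (b) it holds because $\psi(x)$ has negative valuation at $\fp$ if $\fp\mid x$, and non-negative valuation otherwise. Hence a solution involves at most $\ell$ primes from each $\cP_j$. Once the primes dividing a variable are known, there are $O(M)$ choices for it. Thus
$$
J\ll M^{\ell(\ell-1)+2\ell}\,T^{O(\eta)}=T^{2d+1+O(\eta)},
$$
which gives \eqref{eq:J} for small $\eta$.

We turn to case (c). For $1\leq r\leq\ell$, consider the number of solutions of
$$
\psi(x_1)+\dots+\psi(x_r)=\psi(y_1)+\dots+\psi(y_r),\qquad x_i,y_i\in\cX'\cap\fa.
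$$
Let $J_r$ be its maximum over all ideals $\fa=\fp_1\cdots\fp_{\ell-r}$ with $\fp_j\in\cP_j$. Note that $\#(\cX'\cap\fa)\ll M^r$. We have $J_\ell=J$ and $J_1\ll M$. We claim that
\begin{equation}\label{eq:recursion}
J_r\ll M^{3r-2}\,T^{O(\eta)}J_{r-1}\qquad(2\leq r\leq\ell).
\end{equation}

For $Y\subset\cX'$ put $f_Y(\theta)=\sum_{x\in Y}\theta(\psi(x))$, where $\theta$ runs over the characters of the additive group $\fo_K$. Integrals are taken with respect to the Haar probability measure on this compact group. Fix $\fa$, and write $f_\fq=f_{\cX'\cap\fa\fq}$ for $\fq\in\cP_{\ell-r+1}$. Each of the $2r$ variables is divisible by exactly one such $\fq$.

Consider first the solutions in which at most $r$ distinct primes $\fq$ occur. By H\"older's inequality their number is
$$
\ll M^rT^{O(\eta)}\max_\fq\int|f_\fq|^{2r}\ll M^rT^{O(\eta)}M^{2r-2}J_{r-1}.
$$

In any other solution there are two variables whose primes are shared with no other variable. Fix their positions, and fix the primes $\fq_1,\dots,\fq_{2r-2}$ of the other variables. This can be done in $O(M^{2r-2}T^{O(\eta)})$ ways, and we may assume that each $\fq_i$ divides some element of $\cX'$. Let $Y$ be the set of elements of $\cX'\cap\fa$ which are divisible by no $\fq_i$. The number of solutions in question is at most
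$$
\int|f_Y|^2\prod_{i=1}^{2r-2}|f_{\fq_i}|\leq\max_i\int|f_Y|^2|f_{\fq_i}|^{2r-2}.
$$
The last integral counts the solutions of
$$
\psi(x)-\psi(y)=\sum_{j=1}^{r-1}\bigl(\psi(x_j)-\psi(y_j)\bigr),\qquad x,y\in Y,\quad x_j,y_j\in\cX'\cap\fa\fq_i.
$$
Here $\psi(x)\equiv\psi(y)\bmod\fq_i^\ell$. Moreover $\fq_i\nmid\psi'(y)$, because $\fq_i$ is not bad for $y$. By Hensel's lemma, a given $x$ confines $y$ to $O(1)$ classes modulo $\fq_i^\ell$. Since $\Norm\fq_i^\ell>T$, there are $O(M^r)$ possible pairs $(x,y)$. For each of them there are at most $\int|f_{\fq_i}|^{2r-2}\leq J_{r-1}$ choices for the other variables. This proves \eqref{eq:recursion}.

On iterating we find that
$$
J\ll M^{\ell(3\ell-1)/2}\,T^{O(\eta)}=T^{3d-1/2+O(\eta)}.
$$
Hence \eqref{eq:J} holds in all three cases if $\eta$ is small enough in terms of $d$.
\end{proof}

\section{Tangent spaces}\label{s:tangent}

From now on we suppose that Theorem \ref{thm:level} fails for some $s\geq 3d-1$ and some $P$, and we seek a contradiction. For $t_1+\dots+t_s=0$ we may write
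\begin{equation}\label{eq:P0}
P(\bu,\bu+\varepsilon\bt)=\varepsilon^eP_0(\bu;\bt)+O(\varepsilon^{e+1}),
\end{equation}
where $e\geq0$ and $P_0$ is a \emph{non-zero} polynomial function on $\Aff^s\times\{\sum t_i=0\}$, defined over $\Qbar$.

\subsection{Blocks and chains}
Let $F$ be a field containing $\Qbar$, and let $(u_i)_{i\in I}$ be elements of $F$ which are algebraically independent over $\Qbar$. An \emph{atom} is a pair $a=(\zeta,i)\in\mu\times I$. Its \emph{index} is $i$ and its \emph{value} is $u_a=\zeta u_i$. A \emph{block} is a finite set $A$ of atoms with distinct indices. We write $\ind A$ for its set of indices and put $\bu_A=(u_a)_{a\in A}$. The group $\mu$ acts on atoms by $g(\zeta,i)=(g\zeta,i)$, and hence on blocks.

Suppose that a subspace $V_A\subset F^A$ is given for every block $A$. We denote its annihilator for the standard pairing by $V_A^\perp\subset F^A$. An atom $a\in A$ is \emph{fixed in $A$} if $t_a=0$ for all $\bt\in V_A$. A \emph{chain} of length $m$ is a block which can be listed as $a_1,\dots,a_m$ in such a way that each $a_j$ is fixed in $\{a_1,\dots,a_j\}$.

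\begin{definition}\label{def:system}
The subspaces $V_A$ form a \emph{tangent system} if the following hold.
\begin{enumerate}[label=(V\arabic*)]
\item The coordinates of any vector in $V_A$ sum to zero. If $A\subset A'$ then $V_A\subset V_{A'}$, under extension by zero. If $g\in\mu$ then $V_{gA}=V_A$, under the identification $a\mapsto ga$.
\item There is no chain of length $d+1$.
\item If $\#A=s$ then $P_0(\bu_A;\bt)=0$ for all $\bt\in V_A$, for any ordering of $A$.
\end{enumerate}
\end{definition}

For a Laurent polynomial $\varphi$ in one variable we write $\varphi(\bu_A)=(\varphi(u_a))_{a\in A}$.

\subsection{Construction of a tangent system}
We pass from large finite sets to generic points by means of an ultraproduct, as in the work of Hrushovski \cite{Hru13} and of Bays and Breuillard \cite{BB21}.

\begin{lemma}\label{lem:system}
There is an algebraically closed field $F$ carrying a tangent system with $I=\NN$, and with the following further property. For every non-constant Laurent polynomial $\varphi$ over $F$ there exists $i_0$ such that $\varphi(\bu_A)\notin V_A^\perp$, whenever $\#A\geq\ell$ and all indices of $A$ exceed $i_0$.
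\end{lemma}

\begin{proof}
As Theorem \ref{thm:level} fails, for every $\nu\in\NN$ there is a number field $K_\nu\supset\mu_{\nu!}$, together with arbitrarily large $T_\nu$, such that the following holds for $\cX_\nu=\cX_{K_\nu}(T_\nu)$. All but a proportion at most $1/\nu$ of the vectors $\bx\in\cX_\nu^s$ satisfy
\begin{equation}\label{eq:fail}
\#\{\by\in\cL(\bx):P(\bx^d,\by^d)\neq0\}<\nu^{-1}\#\cL(\bx).
\end{equation}
Let $W_\nu$ be the number of elements of $K_\nu$ which are sums of at most $\nu$ terms $\zeta x^d$, with $\zeta\in\mu\cap K_\nu$ and $x\in\cX_\nu$. Then $W_\nu\ll_\nu T_\nu^d$. By \eqref{eq:size} and Lemma \ref{lem:values}, we may choose $T_\nu$ so large that
\begin{equation}\label{eq:large}
\#\cX_\nu\geq\nu,\qquad(\#\cX_\nu)^{d+1}\geq\nu W_\nu,\qquad\#G(\cS)>dW_\nu.
\end{equation}
The last inequality is to hold for all $G$ and $\cS$ as in Lemma \ref{lem:values}, with $\Lambda\subset[-\nu,\nu]$ and $\delta=1/\nu$.

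Let $\Omega$ be the disjoint union of the sets $\cX_\nu^\nu$, whose coordinates we call $x_1,x_2,\dots$. A subset of $\Omega$ is \emph{negligible} if its density in $\cX_\nu^\nu$ tends to $0$ as $\nu\to\infty$. Fix an ultrafilter $\cU$ on $\Omega$ which contains no negligible set. In what follows we may always ignore finitely many $\nu$.

Consider the functions $\Omega\to\Qbar$ which depend only on $\nu$ and on $(x_i)_{i\in S}$, for some finite $S\subset\NN$. Let $F$ be the ring of such functions, two being identified if they agree on a set in $\cU$. It is an algebraically closed field containing $\Qbar$. The elements $u_i=x_i^d$ are algebraically independent over $\Qbar$, since $\#\cX_\nu\to\infty$ makes the zero set of any non-zero polynomial negligible.

For a block $A$ put $w_A=\sum_{a\in A}u_a$. Let $F_A\subset F$ consist of the classes of functions which depend only on $\nu$, on $w_A$, and on finitely many $x_i$ with $i\notin\ind A$. This is an algebraically closed subfield. We define
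$$
V_A=\{(Du_a)_{a\in A}: D\text{ is an $F_A$-linear derivation }F\to F\}.
$$
Since the characteristic is zero, an element of $F$ which is killed by all these derivations lies in $F_A$.

\smallskip\noindent\emph{Property} (V1). We have $w_A\in F_A$ and $F_{gA}=F_A$. If $A\subset A'$ then $F_{A'}\subset F_A$, and $u_a\in F_A$ for $a\in A'\setminus A$. The three assertions follow.

\smallskip\noindent\emph{Property} (V2). Let $a_1,\dots,a_{d+1}$ be a chain with indices $i_1,\dots,i_{d+1}$, and put $A_j=\{a_1,\dots,a_j\}$. Then $x_{i_j}\in F_{A_j}$ for each $j$. Thus there is a set in $\cU$ on which each $x_{i_j}$ is a function of $\nu$, of $w_{A_j}$ and of the coordinates outside $\ind A_j$. Fix $\nu$ and the coordinates outside $\ind A_{d+1}$. On this set, the value of $w_{A_{d+1}}$ then determines $x_{i_{d+1}}$, hence $w_{A_d}$, hence $x_{i_d}$, and so on. The set therefore has density at most $W_\nu/(\#\cX_\nu)^{d+1}\leq1/\nu$ for large $\nu$. So it is negligible, which is impossible.

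\smallskip\noindent\emph{Property} (V3). Let $\#A=s$. For each $a=(\zeta,i)\in A$ choose $\xi\in\mu$ with $\xi^d=\zeta$, and let $\bx$ be the vector with entries $\xi x_i$. Then $\bx^d=\bu_A$, and $\bx$ is uniformly distributed on $\cX_\nu^s$ for large $\nu$.

For each level set $\cL\subset\cX_\nu^s$, consider the polynomials $Q\in\Qbar[\bv]$ of degree at most $\deg P$ such that $Q(\by^d)\neq0$ for fewer than $\nu^{-1}\#\cL$ vectors $\by\in\cL$. Choose $Q_1,\dots,Q_R$ among them whose span contains all of them. Allowing repetitions, we can take $R$ to depend only on $s$ and $\deg P$. Apply this to $\cL=\cL(\bx)$, which is determined by $\nu$ and $w_A$. Outside a set of density at most $R/\nu$ we have $Q_j(\bx^d)=0$ for all $j$. By \eqref{eq:fail}, outside a set of density at most $1/\nu$ the polynomial $P(\bx^d,\bv)$ lies in the span of the $Q_j$. Passing to $F$, we obtain
$$
P(\bu_A,\bv)=\sum_{j=1}^Rb_jQ_j(\bv),\qquad b_j\in F,\quad Q_j\in F_A[\bv],\quad Q_j(\bu_A)=0.
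$$

Let $D$ be an $F_A$-linear derivation. Then $\exp(\varepsilon D):F\to F[[\varepsilon]]$ is a homomorphism of $F_A$-algebras. It sends $\bu_A$ to $\bu_A+\varepsilon\bt(\varepsilon)$, where $\bt(0)=D\bu_A$ and the coordinates of $\bt(\varepsilon)$ sum to zero. This vector is a zero of every $Q_j$, so that $P(\bu_A,\bu_A+\varepsilon\bt(\varepsilon))=0$. Now \eqref{eq:P0} gives $P_0(\bu_A;D\bu_A)=0$.

\smallskip\noindent\emph{The further property.} Let $\varphi(u)=\sum_\beta b_\beta u^\beta$ be non-constant. Choose $i_0$ such that the $b_\beta$ depend only on $\nu$ and $x_1,\dots,x_{i_0}$. Suppose that $\varphi(\bu_A)\in V_A^\perp$ for a block $A$ as in the statement. By (V1) we may shrink $A$ so that $\#A=\ell$. Put
$$
\Pi=\prod_{a\in A}u_a,\qquad\Phi=\sum_{a\in A}\ \sum_{\beta\neq0,-1}\frac{b_\beta}{\beta+1}u_a^{\beta+1}.
$$
The $b_\beta$ and $w_A$ lie in $F_A$. Hence every $F_A$-linear derivation $D$ satisfies
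$$
D\Phi+b_{-1}\frac{D\Pi}{\Pi}=0.
$$

If $b_{-1}=0$ it follows that $\Phi\in F_A$. If $b_{-1}\neq0$ we claim that $\Pi\in F_A$. Otherwise $\Pi$ is transcendental over $F_A$, while the relation shows that $\Phi$ is algebraic over $F_A(\Pi)$. In the one-variable function field $F_A(\Pi,\Phi)$ we then have $\d\Phi=-b_{-1}\,\d\Pi/\Pi$. This is absurd, since the right hand side has a non-zero residue at any zero of $\Pi$.

Thus there is a set in $\cU$ on which $\Phi$ (in the first case) or $\Pi$ (in the second) is a function of $\nu$, of $w_A$ and of the coordinates outside $\ind A$. In the first case we may also assume that some $b_\beta$ with $\beta\neq0,-1$ vanishes nowhere on this set. The set is not negligible, so it has density at least $1/\nu$ for some arbitrarily large $\nu$. For such a $\nu$, fix the coordinates outside $\ind A$ so that the resulting slice $\cS\subset\cX_\nu^\ell$ has density at least $1/\nu$. The $b_\beta$ are constant on $\cS$, and $\Phi$ or $\Pi$ takes at most $W_\nu$ values there. Absorbing the roots of unity into the variables as before, we obtain a function $G$ as in Lemma \ref{lem:values} with $\#G(\cS)\leq dW_\nu$. This contradicts \eqref{eq:large}.
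\end{proof}

\subsection{Making the system symmetric}
We next arrange that a block matters only through its roots of unity and the relative order of its indices. The device is the iterated ultrapower (see \cite[\S6.5]{CK90}). Let $\Sigma$ be the group of increasing bijections $\QQ\to\QQ$.

\begin{lemma}\label{lem:symmetric}
There is an algebraically closed field $E$ carrying a tangent system with $I=\QQ$, and with the following properties. The field $E$ is the union of subfields $E_S$, indexed by the finite sets $S\subset\QQ$ and increasing with $S$. We have $u_i\in E_{\{i\}}$, and $V_A$ is defined over $E_{\ind A}$. Moreover:
\begin{enumerate}[label=\textup{(V\arabic*)},start=4]
\item The group $\Sigma$ acts on $E$ by $\Qbar$-automorphisms, with $\sigma(u_i)=u_{\sigma i}$ and $\sigma(V_A)=V_{\sigma A}$. If $\sigma$ fixes $S$ pointwise then it acts trivially on $E_S$.
\item For every non-constant Laurent polynomial $\varphi$ over $E$ there exists $i_0\in\QQ$ such that $\varphi(\bu_A)\notin V_A^\perp$, whenever $\#A\geq\ell$ and all indices of $A$ exceed $i_0$.
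\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:system}, and fix a non-principal ultrafilter $\cV$ on $\NN$. Let $S=\{i_1<\dots<i_r\}\subset\QQ$. Say that a property of maps $\omega:S\to\NN$ holds \emph{almost always} if, for $\cV$-almost all $\omega(i_1)$, for $\cV$-almost all $\omega(i_2)$, and so on, it holds for $\omega$. This defines an ultrafilter on $\NN^S$, and $\omega$ is almost always strictly increasing. Let $E_S$ be the corresponding ultrapower of $F$.

Restriction of maps gives embeddings $E_S\to E_{S'}$ for $S\subset S'$, and we let $E$ be the direct limit. Relabelling $S$ by $\sigma\in\Sigma$ gives compatible isomorphisms $E_S\to E_{\sigma S}$, and so an action of $\Sigma$ on $E$. Define $u_i$ to be the class of $\omega\mapsto u_{\omega(i)}$. Define $V_A$ to be the $E$-span of the ultraproduct of the spaces $V_{\omega A}$, where $\omega$ acts on the indices of $A$. Then (V4) holds by construction. The algebraic independence of the $u_i$ and properties (V1)--(V3) are inherited from $F$, by \L o\'s's theorem.

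For (V5), suppose that $\varphi$ is defined over $E_S$, and take $i_0$ larger than all elements of $S$. For almost all values of $\omega|_S$, a representative of $\varphi$ is a non-constant Laurent polynomial over $F$. The values of $\omega$ on $\ind A$ are quantified after those on $S$. Hence they almost always exceed the bound which Lemma \ref{lem:system} assigns to this polynomial, and (V5) follows from \L o\'s's theorem.
\end{proof}

\section{Conormal vectors}\label{s:conormal}

It remains to show that the system in Lemma \ref{lem:symmetric} cannot exist when $s\geq3d-1$. This part of the argument is purely algebraic.

\subsection{Functions on the roots of unity}
The group $\mu$ acts on the space of all functions $\gamma:\mu\to E$ by $(g\gamma)(\zeta)=\gamma(g^{-1}\zeta)$. Call $\gamma$ \emph{finite} if it is a linear combination of finitely many characters $\mu\to E^*$. This is equivalent to its translates spanning a finite-dimensional space, because commuting operators of finite order can be diagonalised simultaneously.

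\begin{lemma}\label{lem:translate}
Let $I$ and $I'$ be finite-dimensional spaces of functions $\mu\to E$. Then there exists $g\in\mu$ such that every element of $I\cap gI'$ is finite.
\end{lemma}

\begin{proof}
Put $h=\dim I+\dim I'$. Let $I_0\subset I$ be the subspace of finite functions, and let $h_0$ be the number of characters which occur in its elements. For $r\in\NN$, consider the set of $\gamma\in I$ whose translates under $\mu_{r!}$ span a space of dimension at most $h_0+3^h$. These sets are Zariski closed and decrease with $r$, so they are eventually constant. Their intersection lies in $I_0$. Hence there is a finite subgroup $\Gamma\subset\mu$ such that every $\gamma\in I\setminus I_0$ has non-zero components in more than $h_0+3^h$ eigenspaces of $\Gamma$.

Let $\pi$ be the projection which kills the eigenspaces of $\Gamma$ in which $I_0$ has components, and is the identity on the others. Then $\pi|_I$ has kernel $I_0$, and every non-zero element of $\pi I$ has more than $3^h$ non-zero components. It suffices to find $g\in\Gamma$ with $\pi I\cap g\pi I'=0$.

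Say that a linear form $\theta$ on the space of functions has weight $\chi$ if $\theta(g\gamma)=\chi(g)\theta(\gamma)$ for all $g\in\Gamma$. Put $a=\dim\pi I'$ and $b=\dim\pi I$. Choose forms $\theta_1,\dots,\theta_a$, of weights $\chi_1,\dots,\chi_a$, which are independent on $\pi I'$. Next choose forms $\theta_{a+1},\dots,\theta_{a+b}$ which are independent on $\pi I$, and whose weights satisfy
\begin{equation}\label{eq:dissociated}
\chi_j\neq\prod_{i<j}\chi_i^{e_i}\quad\text{for all }e_i\in\{0,\pm1\}\qquad(a<j\leq a+b).
\end{equation}
To find $\theta_j$, take a non-zero $\gamma\in\pi I$ which is killed by $\theta_{a+1},\dots,\theta_{j-1}$. It has a non-zero component in an eigenspace allowed by \eqref{eq:dissociated}, and we take a form of that weight with $\theta_j(\gamma)\neq0$.

Evaluate $\theta_1,\dots,\theta_{a+b}$ on a basis of $\pi I'$ and on the image under $g^{-1}$ of a basis of $\pi I$. By Laplace expansion, the resulting determinant has the form
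$$
\sum_{R}\Delta_R\prod_{j\in R}\chi_j(g)^{-1},
$$
where $R$ runs over the $b$-element subsets of $\{1,\dots,a+b\}$ and the $\Delta_R$ do not depend on $g$. For $R_0=\{a+1,\dots,a+b\}$ we have $\Delta_{R_0}\neq0$. No other $R$ gives the same character as $R_0$, as one sees by applying \eqref{eq:dissociated} to the largest element of $R_0\setminus R$. Distinct characters are linearly independent, so the determinant is non-zero for some $g\in\Gamma$. For this $g$ we have $\pi I'\cap g^{-1}\pi I=0$.
\end{proof}

\begin{lemma}\label{lem:Laurent}
Let $\gamma:\mu\to E$ be finite and let $u\in E^*$. Suppose that $Q(\zeta u,\gamma(\zeta))=0$ for all $\zeta\in\mu$, where $Q\in E[X,Y]$ is non-zero. Then there is a Laurent polynomial $\varphi$ over $E$ such that $\gamma(\zeta)=\varphi(\zeta u)$ for all $\zeta$, and $Q(X,\varphi(X))=0$.
\end{lemma}

\begin{proof}
Since $\mu$ is divisible, its group of characters is torsion-free. The character $\chi_0(\zeta)=\zeta$ is not an $r$-th power for any $r>1$, because it is non-trivial on $\mu_r$. Hence the group generated by $\chi_0$ and the characters occurring in $\gamma$ has a basis of the form $\chi_0,\chi_1,\dots,\chi_h$. By linear independence of characters, these functions are algebraically independent over $E$.

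Write $\gamma=\Psi(\chi_0,\dots,\chi_h)$, where $\Psi(X_0,\dots,X_h)$ is a Laurent polynomial. Then $Q(uX_0,\Psi)=0$ identically. Thus $\Psi$ is algebraic over $E(X_0)$, and so involves only $X_0$. We take $\varphi(X)=\Psi(X/u)$.
\end{proof}

\subsection{Stable blocks}
Let $m$ be the greatest length of a chain. Initial segments of chains are chains, so $1\leq m\leq d$ by (V1) and (V2). We call a chain of length $m$ \emph{maximal}. By (V1) and (V4), both $\mu$ and $\Sigma$ take maximal chains to maximal chains.

Let $C$ be a maximal chain, and let $z$ be an atom with index outside $\ind C$. Then $z$ is not fixed in $C\cup\{z\}$. Hence there is a vector $c\in E^C$ with
\begin{equation}\label{eq:c}
(-c,1)\in V_{C\cup\{z\}},
\end{equation}
and the coordinates of $c$ sum to $1$. If $A\supset C\cup\{z\}$ and $\lambda\in V_A^\perp$, then
\begin{equation}\label{eq:extend}
\lambda_z=\lambda\cdot c,
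\end{equation}
where $c$ is extended by zero. In particular, if $A$ contains $C$ then an element of $V_A^\perp$ is determined by its restriction to $C$, and so $\dim V_A^\perp\leq d$.

We call a block $A$ \emph{stable} if every element of $V_A^\perp$ extends to an element of $V_{A\cup\{z\}}^\perp$, for every atom $z$ with index outside $\ind A$. We say that a Laurent polynomial $\varphi$ is \emph{adapted} to $A$ if $\varphi(\bu_{A\cup\{z\}})\in V_{A\cup\{z\}}^\perp$ for all atoms $z$ whose index lies outside some finite set.

\begin{lemma}\label{lem:slide}
Let $A$ be a stable block with $\#A\geq\ell$ which contains two disjoint maximal chains. Then every Laurent polynomial adapted to $A$ is constant.
\end{lemma}

\begin{proof}
Let $\varphi$ be adapted to $A$, and let $a=(\zeta,i)\in A$. Choose $i'>i$, outside the exceptional finite set, such that $(i,i']$ contains no index of $A$. Let $A'$ be obtained from $A$ by replacing $a$ with $a'=(\zeta,i')$. Then $A'=\sigma A$ for some $\sigma\in\Sigma$, so that $A'$ satisfies the same hypotheses as $A$. We claim that $\varphi$ is adapted to $A'$.

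Since $A'\subset A\cup\{a'\}$, we have $\varphi(\bu_{A'})\in V_{A'}^\perp$. Let $z$ be an atom whose index avoids both the exceptional set and $\ind A\cup\{i'\}$. As $A'$ is stable, $\varphi(\bu_{A'})$ extends to some $\lambda\in V_{A'\cup\{z\}}^\perp$. One of the two maximal chains in $A$, say $C$, does not contain $a$, and hence lies in $A'$. Both $\lambda$ and $\varphi(\bu_{A\cup\{z\}})$ restrict to elements of $V_{C\cup\{z\}}^\perp$, and they agree on $C$. By \eqref{eq:extend} we get $\lambda_z=\varphi(u_z)$, which proves the claim.

We apply this step to each atom in turn, in decreasing order of index. It follows that $\varphi$ is adapted to blocks of size $\#A$ all of whose indices are as large as we please. By (V5), $\varphi$ is constant.
\end{proof}

Now fix a maximal chain $C$ whose indices are negative, and a maximal chain $C'$ whose indices exceed $1$. For each $\zeta\in\mu$ choose a vector $c(\zeta,\frac12)$ satisfying \eqref{eq:c} for $z=(\zeta,\frac12)$, with coordinates in $E_{\ind C\cup\{1/2\}}$. For $i>0$ put
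$$
c(\zeta,i)=\sigma\bigl(c(\zeta,\tfrac12)\bigr),
$$
where $\sigma\in\Sigma$ fixes $\ind C$ pointwise and sends $\frac12$ to $i$. By (V4) this vector does not depend on $\sigma$, and it satisfies \eqref{eq:c} for $z=(\zeta,i)$. In the same way we use $C'$ to define vectors $c'(\zeta,i)\in E^{C'}$ for all $i<1$.

\begin{lemma}\label{lem:spread}
Fix $\zeta\in\mu$. If a polynomial over $E$ vanishes at $(\zeta u_i,c(\zeta,i))$ for infinitely many $i>0$, then it does so for all $i>0$. The same holds for $c'$ and $i<1$.
\end{lemma}

\begin{proof}
Fix a bound for the degree, and consider the space of polynomials which vanish at the points belonging to $r$ distinct positive indices. Any two sets of $r$ positive indices are related by an element of $\Sigma$ which fixes $\ind C$ pointwise. Hence the dimension of this space depends only on $r$. It is non-increasing in $r$, and so is constant for $r\geq r_0$, say. A polynomial which vanishes at $r_0$ of the points therefore vanishes at any further one. The proof for $c'$ is identical.
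\end{proof}

\begin{lemma}\label{lem:block}
There is a block $A\supset C$, with $\#A+\dim V_A^\perp\leq3d$, which has the following property. Let $\lambda\in V_A^\perp$, and suppose that there is a non-zero $Q\in E[X,Y]$ such that
$$
Q(u_z,\lambda\cdot c(z))=0
$$
for all atoms $z$ of positive index. Then all coordinates of $\lambda$ are equal.
\end{lemma}

\begin{proof}
For $0<i<1$, let $I_i$ be the space of functions on $\mu$ spanned by the coordinates of $\zeta\mapsto c(\zeta,i)$, and define $I_i'$ similarly using $c'$. By Lemma \ref{lem:translate} there exists $g\in\mu$ such that $I_{1/2}\cap gI'_{1/2}$ consists of finite functions. On applying elements of $\Sigma$ which are the identity outside $(0,1)$, we see that $I_i\cap gI_i'$ consists of finite functions for every $0<i<1$.

The block $C\cup gC'$ has $2m\leq2d$ atoms. Enlarge it to a block $A$ with exactly $2d$ atoms, so that $\#A+\dim V_A^\perp\leq3d$. The restriction maps $V_{A\cup\{z\}}^\perp\to V_A^\perp$ are injective. Thus, if $A$ is not stable, we can add one atom so as to lower $\dim V_A^\perp$. After finitely many such steps we reach a stable block $A\supset C\cup gC'$, with $\#A\geq\ell$ and $\#A+\dim V_A^\perp\leq3d$.

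Let $\lambda$ and $Q$ be as in the statement. Let $\lambda'\in E^{C'}$ correspond to the restriction of $\lambda$ to $gC'$. By (V1), the vector $c'(g^{-1}\zeta,i)$ satisfies \eqref{eq:c} for the chain $gC'$ and the atom $(\zeta,i)$. Suppose that $0<i<1$ and $i\notin\ind A$. As $A$ is stable, $\lambda$ extends to $A\cup\{(\zeta,i)\}$ for each $\zeta\in\mu$. Applying \eqref{eq:extend} to both chains, we find that
$$
\lambda\cdot c(\zeta,i)=\lambda'\cdot c'(g^{-1}\zeta,i).
$$
As a function of $\zeta$ this lies in $I_i\cap gI_i'$, and so it is finite. By Lemma \ref{lem:Laurent} it equals $\varphi_i(\zeta u_i)$, for a Laurent polynomial $\varphi_i$ with $Q(X,\varphi_i(X))=0$. Only finitely many Laurent polynomials satisfy this equation, so one of them, say $\varphi$, occurs for infinitely many $i$. After clearing denominators, Lemma \ref{lem:spread} shows that for all $\zeta\in\mu$ we have
\begin{equation}\label{eq:phi}
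\begin{aligned}
\lambda\cdot c(\zeta,i)&=\varphi(\zeta u_i)&&\text{for all }i>0,\\
\lambda'\cdot c'(g^{-1}\zeta,i)&=\varphi(\zeta u_i)&&\text{for all }i<1.
\end{aligned}
\end{equation}

Every index lies in one of these two ranges. Hence \eqref{eq:extend} and \eqref{eq:phi} show that $\lambda=\varphi(\bu_A)$, and that the extension of $\lambda$ to any block $A\cup\{z\}$ is $\varphi(\bu_{A\cup\{z\}})$. Thus $\varphi$ is adapted to $A$. It is constant by Lemma \ref{lem:slide}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}
We conclude with a tangent space computation in the style of Terracini's lemma. Let $A$ be the block in Lemma \ref{lem:block}, and put $q=s-\#A$. Since $s\geq3d-1$, we have
\begin{equation}\label{eq:q}
q\geq\dim V_A^\perp-1\geq0.
\end{equation}

Let $Z\subset\Aff^1\times\Aff^C$ be the Zariski closure over $E$ of the points $(u_z,c(z))$, for all atoms $z$ of positive index. We denote the coordinates on $Z$ by $(u,c)$. By Lemma~\ref{lem:spread}, these points remain dense in $Z$ when finitely many indices are omitted. Distinct atoms have distinct values, so it follows that $u$ is non-constant on every irreducible component of $Z$. Hence the set $Z^\circ$ of smooth points at which $\d u\neq0$ is dense in $Z$.

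Let $W\subset E^C\subset E^A$ be the span of all vectors $e$ such that $(0,e)$ is tangent to $Z$ at a point of $Z^\circ$. The coordinates of $c$ sum to $1$ on $Z$, so the coordinates of any vector in $W$ sum to zero. Suppose that $\lambda\in V_A^\perp$ annihilates $W$. Then $\d(\lambda\cdot c)\wedge\d u=0$ on $Z^\circ$. Thus $u$ and $\lambda\cdot c$ are algebraically dependent on each component of $Z$. On multiplying these relations together and applying Lemma \ref{lem:block}, we see that all coordinates of $\lambda$ are equal. Therefore
$$
V_A+W=\Bigl\{\bt\in E^A:\sum_{a\in A}t_a=0\Bigr\}.
$$
The space $V_A$ has codimension $\dim V_A^\perp-1$ in this hyperplane. By \eqref{eq:q} we can choose points $p_1^*,\dots,p_q^*\in Z^\circ$, and a tangent vector $(0,e_j)$ at each $p_j^*$, such that $V_A$ and $e_1,\dots,e_q$ span the hyperplane. Here some of the $e_j$ may be zero.

Consider the morphism
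$$
\Theta:Z^q\times\Aff^q\times V_A\longrightarrow\Aff^q\times\{\bt\in\Aff^s:t_1+\dots+t_s=0\}
$$
which sends $(p_1,\dots,p_q;\tau_1,\dots,\tau_q;\bt_0)$ to
$$
\Bigl(u(p_1),\dots,u(p_q);\ \bt_0-\sum_{j=1}^q\tau_jc(p_j),\ \tau_1,\dots,\tau_q\Bigr).
$$
We claim that $P_0(\bu_A,\,\cdot\,;\,\cdot\,)$ vanishes on its image. Suppose first that $p_j=(u_{z_j},c(z_j))$, where $A'=A\cup\{z_1,\dots,z_q\}$ is a block of size $s$. Then the second component of $\Theta$ lies in $V_{A'}$, by (V1) and \eqref{eq:c}, and the vanishing follows from (V3). The condition on $A'$ excludes only finitely many indices for each $z_j$ once the others are fixed. We may therefore take Zariski closures in $p_1,\dots,p_q$, one at a time, and the claim follows.

Finally we examine the differential of $\Theta$ at the smooth point where $p_j=p_j^*$ and $\tau_j=1$ for all $j$, and $\bt_0=0$. Its image surjects onto the coordinates $u(p_j)$ and $\tau_j$, because $p_j^*\in Z^\circ$. Among the vectors on which these coordinates vanish, the image contains $V_A$ and $e_1,\dots,e_q$, and hence contains them all. The differential is therefore surjective, and $\Theta$ is dominant.

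It follows that $P_0(\bu_A,\,\cdot\,;\,\cdot\,)$ vanishes identically. The coordinates of $\bu_A$ are algebraically independent over $\Qbar$, so $P_0=0$. This contradicts the choice of $P_0$ in \eqref{eq:P0}, and Theorem \ref{thm:level} is proved. \qed

\end{document}
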